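\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Oscr{\mathcal{O}}
\newcommand\Ascr{\mathcal{A}}
\newcommand\BW{\mathbb{W}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbf{R}}
\newcommand\HH{\mathrm{H}}
\newcommand\KK{\mathrm{K}}
\newcommand\GG{\mathrm{G}}
\newcommand\CK{\mathrm{CK}}
\newcommand\Cech{\check{\mathrm{C}}}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Nrd{Nrd}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\pr{pr}

\title{Centres of orders of finite global dimension in positive characteristic}
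\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Stafford and Van den Bergh proved that in characteristic zero the centre of a homologically homogeneous algebra has rational singularities. They asked whether this remains true in characteristic~$p$, provided that the centre is Cohen--Macaulay. We show that the answer is positive in dimension~2 over a perfect field, and negative in all other cases of dimension at least~2. We then prove that their theorem does hold in characteristic~$p$ once the structure sheaf is replaced by its rational Witt vectors: a normal variety which carries a coherent algebra of finite global dimension and full support has Witt-rational singularities.
\end{abstract}

\tableofcontents

\section{Introduction}
In~\cite{SVdB} Stafford and Van den Bergh show that the smoothness of a noncommutative algebra restricts the singularities of its centre. The algebras they consider are the homologically homogeneous ones of Brown and Hajarnavis~\cite{BH}, which include the noncommutative crepant resolutions of~\cite{VdB}. Over an algebraically closed field of characteristic zero, the centre of such an algebra has rational singularities~\cite[theorem~1.1]{SVdB}.

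In the same characteristic, Artin had classified the complete local maximal orders of global and Krull dimension two~\cite{Artin}, and Ingalls and Yasuda later showed that the centre with its ramification divisor is log terminal~\cite{IY}. For endomorphism rings of finite global dimension, Dao, Iyama, Takahashi and Vial obtained rationality for surfaces, and for graded isolated singularities in characteristic zero, by means of Grothendieck groups~\cite{DITV}.

In positive characteristic the centre need not be Cohen--Macaulay. After giving an example of this, Stafford and Van den Bergh ask whether it is the only thing that can go wrong~\cite[\S5]{SVdB}:
\begin{quote}
  if the centre of a homologically homogeneous affine algebra in characteristic~$p$ is Cohen--Macaulay, does it have rational singularities?
\end{quote}
In dimension at most~1 the centre is regular. In this paper we answer the question in every other dimension, and over every field.

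\begin{theorem}
  \label{theorem:answer}
  Let~$k$ be a field of characteristic~$p>0$, and let~$d\geq2$.
  \begin{enumerate}
    \item If~$d=2$ and~$k$ is perfect, then the centre of every homologically homogeneous $k$-algebra of dimension~$d$ has rational singularities.
    \item In all other cases there is a homologically homogeneous $k$-algebra of dimension~$d$ whose centre is a normal hypersurface which is not pseudo-rational. This algebra has degree~$p$ and is Azumaya in codimension one.
  \end{enumerate}
\end{theorem}

For~$d\leq3$ the singularity can be taken to be isolated, and for~$d\geq3$ one can instead take the algebra to be Artin--Schelter regular.

This leaves the problem of finding the correct statement in characteristic~$p$. We show that it is obtained by passing to the sheaf~$W\Oscr_\QQ=W\Oscr\otimes\QQ$ of rational Witt vectors. No assumption on the depth, the degree or the ramification is needed, and it suffices that the global dimension is finite.

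\begin{theorem}
  \label{theorem:witt}
  Let~$X$ be a normal variety over a field of characteristic~$p>0$. Let~$\Ascr$ be a coherent $\Oscr_X$-algebra with nonzero generic stalk, such that~$\Ascr(U)$ has finite global dimension for every affine open~$U\subseteq X$.
  \begin{enumerate}
    \item For every proper surjective morphism~$g\colon Y\to X$ the morphism
      \begin{equation}
        \label{equation:pullback}
        g^*\colon W\Oscr_{X,\QQ}\to\RR g_*W\Oscr_{Y,\QQ}
      \end{equation}
      has a retraction in the derived category of abelian sheaves on~$X$.
    \item If moreover~$g$ is birational and~$Y$ is regular, then~\eqref{equation:pullback} is an isomorphism.
  \end{enumerate}
\end{theorem}

Over a perfect field the first part says that~$X$ has Witt-rational singularities in the sense of Blickle and Esnault~\cite{BE}. This gives a congruence for rational points, see corollary~\ref{corollary:points}.

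The counterexamples are constructed in section~\ref{section:construction}, and the positive results are proved in section~\ref{section:properties}. For theorem~\ref{theorem:witt} we pull back~$\Ascr$ to~$Y$, and use it to push perfect complexes on~$Y$ forward to perfect $\Ascr$-modules. In characteristic zero, rational singularities are characterised by a splitting of~$\Oscr_X\to\RR g_*\Oscr_Y$, by Kov\'acs~\cite{Kovacs} and Bhatt~\cite{Bhatt}, and such splittings come from traces. In characteristic~$p$ a trace can vanish, so we use determinants instead. The main technical point, lemma~\ref{lemma:lifting}, is that a multiple of each Witt vector cohomology class lifts to K-theory, where determinants are available.

\section{Preliminaries}
\label{section:preliminaries}
Throughout, $k$ is a field of characteristic~$p>0$. A variety is an integral separated scheme of finite type over~$k$. Modules are right modules.

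\subsection{Homologically homogeneous algebras}
Let~$R$ be a noetherian normal domain with fraction field~$F$. An \emph{$R$-order of degree~$n$} is a module-finite torsion-free $R$-algebra~$\Lambda$ for which~$\Lambda\otimes_RF$ is central simple of dimension~$n^2$ over~$F$. It is a prime ring with centre~$R$.

\begin{definition}
  A finitely generated prime $k$-algebra, finite over its centre, is \emph{homologically homogeneous of dimension~$d$} if all its simple modules have projective dimension~$d$.
\end{definition}

Such an algebra has global dimension~$d$, and it is an order over its centre, which is a finitely generated normal domain of dimension~$d$, see~\cite{BH} and~\cite[\S2]{SVdB}.

We will use the following standard facts on an algebra~$\Lambda$ which is module-finite over a commutative noetherian ring~$P$. Every simple module is killed by a maximal ideal of~$P$, and its projective dimension can be computed after completing at this ideal. The global dimension is the supremum of these projective dimensions.

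\begin{lemma}
  \label{lemma:lower-bound}
  Let~$\Lambda$ be free of finite rank over a central subring~$P=k[u_1,\dotsc,u_d]$ which is a polynomial ring. Then every simple $\Lambda$-module has projective dimension at least~$d$.

  \begin{proof}
    A simple module has finite length over~$P$, so it has projective dimension~$d$ over~$P$. A projective resolution over~$\Lambda$ is also one over~$P$.
  \end{proof}
\end{lemma}

\subsection{Rational singularities}
A normal Cohen--Macaulay variety has \emph{rational singularities} if it has a resolution~$f$ with~$\mathrm{R}^if_*\Oscr=0$ for~$i>0$. The following notion of Lipman and Teissier~\cite{LT} does not refer to a resolution.

\begin{definition}
  An excellent normal Cohen--Macaulay local ring~$(R,\mathfrak{m})$ of dimension~$r$ is \emph{pseudo-rational} if for every proper birational morphism~$Y\to\Spec R$, with~$Y$ normal and closed fibre~$E$, the map
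  \begin{equation}
    \label{equation:pseudo-rational}
    \HH^r_{\mathfrak{m}}(R)\to\HH^r_E(Y,\Oscr_Y)
  \end{equation}
  is injective. A variety is pseudo-rational if all its local rings are.
\end{definition}

Rational singularities are pseudo-rational, and in dimension~2 the two notions agree~\cite[\S\S2, 4]{LT}. Hence the second part of theorem~\ref{theorem:answer} gives a negative answer for either notion.

\subsection{Witt vectors}
For a commutative $\mathbb{F}_p$-algebra~$S$ we write~$\BW(S)$ for the group of big Witt vectors, which is the multiplicative group~$1+sS[[s]]$. The group~$W(S)$ of $p$-typical Witt vectors is a functorial direct summand of~$\BW(S)$. It therefore suffices to prove theorem~\ref{theorem:witt} with~$\BW$ in place of~$W$.

The quotient~$\BW_j\Oscr$ of~$\BW\Oscr$ modulo~$s^{j+1}$ is, as an abelian sheaf, an iterated extension of copies of~$\Oscr$. The transition maps are surjective on sections over affine opens. So~$\BW\Oscr=\RR\!\lim\BW_j\Oscr$, and this has two consequences:
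\begin{enumerate}
  \item the sheaf~$\BW\Oscr$ has no higher cohomology on affine schemes;
  \item on a regular variety, the local cohomology sheaves~$\mathcal{H}^i_Z(\BW\Oscr)$ vanish for~$i<\operatorname{codim}Z$.
\end{enumerate}

\subsection{Curves on K-theory}
The relation between Witt vectors and K-theory that we need goes back to Bloch~\cite{Bloch} and Almkvist~\cite{Almkvist}. We write~$\KK$ for the nonconnective K-theory spectrum, and~$\HH G$ for the Eilenberg--Mac Lane spectrum of an abelian group~$G$. Limits are homotopy limits. A spectrum is $n$-connective if~$\pi_i=0$ for~$i<n$.

Put~$T_j=\mathbb{F}_p[s]/(s^{j+1})$. For a small $\mathbb{F}_p$-linear dg category~$\mathcal{C}$ we define
\begin{equation}
  \CK(\mathcal{C})=\lim_j\operatorname{cofib}\bigl(\KK(\mathcal{C})\to\KK(\mathcal{C}\otimes_{\mathbb{F}_p}T_j)\bigr).
\end{equation}
For a ring or a scheme we apply this to the category of perfect complexes. The functor~$\CK$ inherits two properties from K-theory. It is additive on cofibre sequences of exact functors, and it satisfies Zariski descent on noetherian schemes~\cite[\S8]{TT}.

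\begin{lemma}
  \label{lemma:curves}
  \begin{enumerate}
    \item For every $\mathbb{F}_p$-algebra~$S$ the spectrum~$\CK(S)$ is 1-connective.
    \item For commutative~$S$ there are natural maps
      \begin{equation}
        \Sigma^\infty\mathrm{B}\BW(S)\longrightarrow\CK(S)\overset{\det}{\longrightarrow}\HH\BW(S)[1],
      \end{equation}
      whose composition is the identity on~$\pi_1$. We write~$[w]\in\pi_1\CK(S)$ for the image of~$w\in\BW(S)$.
    \item Let~$R$ be a noetherian normal $\mathbb{F}_p$-domain with fraction field~$F$, and let~$\Lambda$ be a module-finite $R$-algebra. There is a map
      \begin{equation}
        \nu\colon\CK(\Lambda)\to\HH\BW(R)[1],
      \end{equation}
      natural for localisations of~$R$, with the following property. For a perfect complex~$M$ of $\Lambda$-modules, the functor~$-\otimes_RM$ followed by~$\nu$ sends~$[w]\in\pi_1\CK(R)$ to~$w^\chi$, where~$\chi$ is the Euler characteristic of~$M\otimes_RF$ over~$F$.
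  \end{enumerate}

  \begin{proof}
    (1) The map~$S\to S\otimes T_j$ has a retraction with nilpotent kernel, and~$\KK_i$ is invariant under nilpotent extensions for~$i\leq0$~\cite[II.2, III.4]{Weibel}. So each cofibre is 1-connective, with~$\pi_1=\KK_1(S\otimes T_j)/\KK_1(S)$. These groups form a tower of surjections, hence the limit is 1-connective.

    (2) The group~$\BW(S)$ acts on the free module of rank one over~$S\otimes T_j$. This gives~$\Sigma^\infty(\mathrm{B}\BW(S)_+)\to\KK(S\otimes T_j)$, and on the base point this map factors through~$\KK(S)$. Taking cofibres and the limit over~$j$ gives the first map.

    By~(1), to define the second map it suffices to define it on~$\pi_1$. We send~$u\in\GL_l(S\otimes T_j)$ to~$\det(u)/\det(u|_{s=0})\in\BW_j(S)$, and pass to the limit.

    (3) An element~$u\in\GL_l(\Lambda\otimes T_j)$ acts on~$(\Lambda\otimes_RF)^l\otimes T_j$, which is free of finite rank over~$F\otimes T_j$. Using the determinant of this action we define~$\nu(u)\in\BW_j(F)$ by the same formula as in~(2).

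    For a prime~$\mathfrak{p}\subset R$ of height one, the image of~$\Lambda_{\mathfrak{p}}$ in~$\Lambda\otimes_RF$ is a free $R_{\mathfrak{p}}$-module. The lattice it defines is preserved by~$u$ and~$u^{-1}$, so~$\nu(u)\in\BW_j(R_{\mathfrak{p}})$. As~$R$ is normal we get~$\nu(u)\in\BW_j(R)$. This defines~$\nu$ on~$\pi_1$, and hence on~$\CK(\Lambda)$.

    By additivity it suffices to check the last property when~$M$ is a finitely generated projective module. It then says that the scalar~$w$ has determinant~$w^{\dim_F(M\otimes_RF)}$.
  \end{proof}
\end{lemma}

\section{Construction}
\label{section:construction}

\subsection{Two families of orders of degree~$p$}
Fix an even integer~$e\geq4$, put~$m=pe+1$, and let~$r\in\{2,3\}$. In the polynomial ring~$P=k[u_1,u_2,u_3]$ we put~$a_i=u_i^e$ for~$i\leq r$, and~$a_3=0$ if~$r=2$. Let~$\Lambda_r$ be the $P$-algebra generated by~$x_1,x_2,x_3$, subject to the relations
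\begin{equation}
  \label{equation:relations}
  [x_2,x_3]=a_1,\qquad[x_3,x_1]=a_2,\qquad[x_1,x_2]=a_3,\qquad x_i^p=u_i.
\end{equation}
Its centre will be described in terms of the hypersurface
\begin{equation}
  Q_r=k[u_1,\dotsc,u_r,z]/(z^p-u_1^m-\dotsb-u_r^m).
\end{equation}
We put~$Z_3=Q_3$ and~$Z_2=Q_2[u_3]$.

Since~$m\equiv1\bmod p$, the partial derivatives of~$u_1^m+\dotsb+u_r^m$ are the~$u_i^{m-1}$. In particular this polynomial is not a $p$-th power, so~$Q_r$ is a domain. It is smooth outside the origin, so it is normal by Serre's criterion.

\begin{lemma}
  \label{lemma:basis}
  The algebra~$\Lambda_r$ is free of rank~$p^3$ over~$P$, and the ordered monomials in~$x_1,x_2,x_3$ form a basis over~$k$.

  \begin{proof}
    Let~$H$ be the $P$-algebra defined by the three commutator relations. By the Poincar\'e--Birkhoff--Witt theorem the ordered monomials are a basis of~$H$ over~$P$. The map~$\operatorname{ad}(x_i^p)=\operatorname{ad}(x_i)^p$ is a derivation which kills the generators, so~$x_i^p$ is central.

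    Hence~$H$ is free over the central polynomial ring~$P[x_1^p,x_2^p,x_3^p]$, on the ordered monomials with exponents less than~$p$. Dividing by the~$x_i^p-u_i$ gives both claims.
  \end{proof}
\end{lemma}

\begin{proposition}
  \label{proposition:centre}
  The algebra~$\Lambda_r$ is a $Z_r$-order of degree~$p$. It is Azumaya outside the locus~$u_1=\dotsb=u_r=0$.

  \begin{proof}
    Put~$z_0=a_1x_1+a_2x_2+a_3x_3$. We have~$[z_0,x_1]=-a_2a_3+a_3a_2=0$, and likewise for~$x_2$ and~$x_3$, so~$z_0$ is central.

    If~$[v,w]$ is central, then Jacobson's formula gives~$(v+w)^p=v^p+w^p$ for odd~$p$, whereas~$(v+w)^2=v^2+w^2+[v,w]$ for~$p=2$. Therefore
    \begin{equation}
      z_0^p=
      \begin{cases}
        u_1^m+\dotsb+u_r^m & p\neq2, \\
        u_1^m+\dotsb+u_r^m+a_1a_2a_3 & p=2.
      \end{cases}
    \end{equation}
    We put~$z=z_0+(u_1u_2u_3)^{e/2}$ if~$(p,r)=(2,3)$, and~$z=z_0$ otherwise. This defines a $P$-algebra morphism from~$Z_r$ to the centre of~$\Lambda_r$. As~$Z_r$ is a domain which is finite over~$P$, and~$\Lambda_r$ is free over~$P$, it makes~$\Lambda_r$ a torsion-free $Z_r$-module.

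    After inverting~$a_1$ we can express~$x_1$ in terms of~$z,x_2,x_3$. So~$\Lambda_r[1/a_1]$ is generated over~$Z_r[1/a_1]$ by~$v=x_2$ and~$w=x_3/a_1$, which satisfy
    \begin{equation}
      [v,w]=1,\qquad v^p=u_2,\qquad w^p=u_3/a_1^p.
    \end{equation}
    The $Z_r[1/a_1]$-algebra with this presentation is a base change of the Weyl algebra over its centre. It is therefore free of rank~$p^2$ and Azumaya~\cite{Revoy}. It surjects onto~$\Lambda_r[1/a_1]$, and both are free of rank~$p^3$ over~$P[1/a_1]$, so they are isomorphic. The same argument applies to each~$a_i$ with~$i\leq r$.
  \end{proof}
\end{proposition}

\subsection{The global dimension}

\begin{proposition}
  \label{proposition:dimension-three}
  The algebras~$\Lambda_2$ and~$\Lambda_3$ are homologically homogeneous of dimension~3. Moreover~$\Lambda_2$ is a connected graded Artin--Schelter regular algebra.

  \begin{proof}
    By lemma~\ref{lemma:lower-bound} it suffices to bound the projective dimensions of the simple modules from above.

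    By lemma~\ref{lemma:basis} we have that~$\Lambda_2$ is the Ore extension
    \begin{equation}
      k[x_1,x_2][x_3;\delta],\qquad\delta(x_1)=x_2^{pe},\quad\delta(x_2)=-x_1^{pe}.
    \end{equation}
    So its global dimension is at most~3~\cite[7.5.3]{MR}. It is graded by giving~$x_1,x_2,x_3$ the degrees~$1,1,pe-1$, and a graded Ore extension of a polynomial ring is Artin--Schelter regular.

    Outside~$\mathfrak{n}=(u_1,u_2,u_3)$ the algebra~$\Lambda_3$ is Azumaya over a regular ring of dimension~3, so it only remains to consider simple modules killed by~$\mathfrak{n}$. As
    \begin{equation}
      \Lambda_3/\mathfrak{n}\Lambda_3=k[x_1,x_2,x_3]/(x_1^p,x_2^p,x_3^p),
    \end{equation}
    the only such module is~$k$.

    Let~$\mathrm{F}^i\subseteq\Lambda_3$ be spanned by the ordered monomials of degree at least~$i$. Interchanging two adjacent letters in a word changes it by a term in which these two letters are replaced by a central monomial of degree~$pe>2$. By induction on the length, a word of length~$i$ is congruent to the corresponding ordered monomial modulo~$\mathrm{F}^{i+1}$. So the filtration is multiplicative, and its associated graded ring is the commutative polynomial ring~$k[x_1,x_2,x_3]$.

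    This filtration is cofinal with the $\mathfrak{n}$-adic one. By successive approximation, the Koszul resolution of~$k$ over the associated graded ring lifts to a free resolution of length~3 over the $\mathfrak{n}$-adic completion of~$\Lambda_3$.
  \end{proof}
\end{proposition}

Over an imperfect field we can lower the dimension by one.

\begin{proposition}
  \label{proposition:dimension-two}
  Let~$\lambda\in k\setminus k^p$. Then~$\Gamma=\Lambda_2/(u_3-\lambda)$ is homologically homogeneous of dimension~2. It is a $Q_2$-order of degree~$p$, which is Azumaya outside the origin.

  \begin{proof}
    The algebra~$\Gamma$ is free over~$k[u_1,u_2]$, so the second claim follows from proposition~\ref{proposition:centre}. By lemma~\ref{lemma:lower-bound}, and as~$Q_2$ is regular outside the origin, it remains to consider the simple modules over
    \begin{equation}
      \Gamma/(u_1,u_2)=k[x_1,x_2,x_3]/(x_1^p,x_2^p,x_3^p-\lambda).
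    \end{equation}
    This ring is local, with residue field~$k(\lambda^{1/p})=k\otimes_{k[x_1,x_2]}\Gamma$. Now~$\Gamma$ is a free left $k[x_1,x_2]$-module on~$1,x_3,\dotsc,x_3^{p-1}$. So the Koszul complex on~$x_1,x_2$ induces a free resolution of this simple module of length~2.
  \end{proof}
\end{proposition}

\subsection{The singularities of the centre}
The next lemma is an instance of the criterion of Flenner and Watanabe for graded rings, see~\cite{Watanabe}. We include the computation, as we need it over arbitrary fields of characteristic~$p$.

\begin{lemma}
  \label{lemma:not-rational}
  The local ring of~$Q_r$ at the origin~$\mathfrak{m}$ is not pseudo-rational.

  \begin{proof}
    Grade~$Q_r$ by~$\deg u_i=p$ and~$\deg z=m$. Let~$Y$ be the normalised blowup of the ideal~$(u_1,\dotsc,u_r)$.

    We claim that the $i$-th chart of~$Y$ has coordinate ring~$Q_r[1/u_i]_{\geq0}$. This ring is normal, being the nonnegative part of a normal graded domain, and it contains all~$u_j/u_i$. If~$v$ is a homogeneous element of degree~$l\geq0$, then~$v^p$ is a Laurent polynomial in the~$u_j$, of ordinary degree~$l$, with only~$u_i$ in the denominator. So~$v$ is integral over~$k[u_i,u_1/u_i,\dotsc,u_r/u_i]$, which proves the claim.

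    The intersections of the charts are obtained by inverting elements of degree zero. Hence the \v Cech complex of~$\Oscr_Y$ is the nonnegative part of the \v Cech complex of the punctured spectrum~$U$. The restriction map
    \begin{equation}
      \HH^{r-1}(Y,\Oscr_Y)\to\HH^{r-1}(U,\Oscr_U)=\HH^r_{\mathfrak{m}}(Q_r)
    \end{equation}
    is therefore the inclusion of~$\HH^r_{\mathfrak{m}}(Q_r)_{\geq0}$. By the long exact sequence for cohomology with supports, its image is the kernel of~\eqref{equation:pseudo-rational}.

    The classes~$z^l/u_1^{i_1}\dotsm u_r^{i_r}$, for~$0\leq l<p$ and~$i_j\geq1$, are a basis of~$\HH^r_{\mathfrak{m}}(Q_r)$. Among them~$z^{p-1}/u_1\dotsm u_r$ has degree~$(p-1)m-rp$, which is positive because~$m\geq4p+1$.
  \end{proof}
\end{lemma}

\begin{proof}[Proof of theorem~\ref{theorem:answer}(2)]
  For~$d=2$ and~$k$ imperfect we take the algebra~$\Gamma$. For~$d\geq3$ we take~$\Lambda_r[t_1,\dotsc,t_{d-3}]$, for either value of~$r$. It has global dimension~$d$, so it is homologically homogeneous by lemma~\ref{lemma:lower-bound}.

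  In each case the centre is a polynomial ring over~$Q_r$, and the algebra is Azumaya outside a locus of codimension~$r\geq2$. The local ring of the centre at the prime~$(u_1,\dotsc,u_r,z)$ is that of lemma~\ref{lemma:not-rational}, over a purely transcendental extension of~$k$.
\end{proof}

\begin{remark}
  The centres of~$\Gamma$ and~$\Lambda_3$ have an isolated singularity. The basis in the proof of lemma~\ref{lemma:not-rational} also shows that the length of the kernel of~\eqref{equation:pseudo-rational} tends to infinity with~$e$. So the failure of rationality is not bounded in terms of the dimension and the degree of the algebra.
\end{remark}

\section{Properties of the centres}
\label{section:properties}

\subsection{The case~$d=2$ is rational over a perfect field}
The following proposition implies theorem~\ref{theorem:answer}(1). As in the case of endomorphism rings~\cite{DITV}, we show that the local class groups are finitely generated, and then follow Lipman~\cite[theorem~17.4]{Lipman}. Restriction of scalars to the centre would only control the class group up to torsion, which is not enough in characteristic~$p$. We use the reduced norm to avoid this loss.

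\begin{proposition}
  \label{proposition:surfaces}
  Let~$k$ be perfect, and let~$R$ be a finitely generated normal $k$-domain of dimension~2. If there is an $R$-order~$\Lambda$ of finite global dimension, then~$R$ has rational singularities.

  \begin{proof}
    As~$k$ is perfect, every simple module over~$\Lambda\otimes_k\bar{k}$ is a summand of the base change of a simple $\Lambda$-module. So the global dimension stays finite over~$\bar{k}$, and also after completion. Normality and resolutions are preserved by both operations. We can therefore assume that~$k$ is algebraically closed, and that~$(R,\mathfrak{m})$ is a complete normal local $k$-domain of dimension~2 with residue field~$k$. Let~$A$ be the generic fibre of~$\Lambda$, and~$n$ its degree.

    \emph{The class group is finitely generated.}
    Choose~$0\neq h\in\mathfrak{m}$ such that~$\Lambda_h$ is Azumaya over the Dedekind domain~$R_h$. The ring~$\Lambda$ is semiperfect and has finite global dimension, so~$\GG_0(\Lambda)=\KK_0(\Lambda)$ is finitely generated. Hence so is its quotient~$\GG_0(\Lambda_h)$.

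    The residue field at a maximal ideal~$\mathfrak{p}$ of~$R_h$ is isomorphic to~$k((t))$, whose Brauer group vanishes~\cite{Lang}. So~$\Lambda_h/\mathfrak{p}\Lambda_h$ is a matrix algebra, and its simple module~$S_{\mathfrak{p}}$ has length~$n$ over~$R_h$. Consider the localisation sequence
    \begin{equation}
      \KK_1(A)\overset{\partial}{\longrightarrow}\bigoplus_{\mathfrak{p}}\mathbb{Z}[S_{\mathfrak{p}}]\longrightarrow\GG_0(\Lambda_h).
    \end{equation}
    The group~$\KK_1(A)$ is generated by the invertible matrices~$a$ over~$A$ with entries in~$\Lambda_h$, and~$\partial a$ is the class of the cokernel of~$a$. The length of this cokernel over~$R_{\mathfrak{p}}$ is~$n\,v_{\mathfrak{p}}(\Nrd a)$. So, after identifying~$[S_{\mathfrak{p}}]$ with the prime divisor~$\mathfrak{p}$, we have~$\partial a=\operatorname{div}(\Nrd a)$.

    It follows that~$\Pic R_h$ is a quotient of~$\operatorname{coker}\partial\subseteq\GG_0(\Lambda_h)$, and is finitely generated. The kernel of~$\Cl R\to\Pic R_h$ is generated by the finitely many prime divisors containing~$h$. Hence~$\Cl R$ is finitely generated.

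    \emph{The singularity is rational.}
    Let~$Y\to\Spec R$ be a resolution~\cite{Lipman78}, and let~$\Pic^0Y$ be the group of line bundles of degree zero on all exceptional curves. As the intersection form on these curves is negative definite, $\Pic^0Y$ injects into~$\Cl R$.

    Suppose that~$\HH^1(Y,\Oscr_Y)\neq0$. By the theorem on formal functions, the proper curve~$C=Y\otimes_RR/\mathfrak{m}^j$ has~$\HH^1(C,\Oscr_C)\neq0$ for some~$j$. Then~$G=\Pic^0_{C/k}$ is a smooth connected algebraic group of positive dimension~\cite[8.4, 9.2]{BLR}. The obstructions to extending line bundles to thickenings of~$C$ lie in~$\HH^2$ of coherent sheaves on~$C$, so they vanish. By Grothendieck's existence theorem, every element of~$G(k)$ is thus the restriction of an element of~$\Pic^0Y$.

    So~$G(k)$ is finitely generated. But it is infinite, and divisible by every prime different from~$p$, which is a contradiction.
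  \end{proof}
\end{proposition}

\begin{remark}
  It matters here that~$R$ is the centre of~$\Lambda$. The assignment~$u_i=x_i^p$, $z=x_1^m+x_2^m$ makes the regular commutative ring~$k[x_1,x_2]$ a finite $Q_2$-algebra. Theorem~\ref{theorem:witt} on the other hand applies to such algebras as well.
\end{remark}

\subsection{Lifting Witt vector cohomology to K-theory}
The next lemma is a form of the usual weight argument for Adams operations. We regard~$G\mapsto\Sigma^\infty\mathrm{B}G$ and~$G\mapsto\HH G[1]$ as objects of the stable $\infty$-category of functors from abelian groups to spectra, with its pointwise t-structure. To avoid problems of size one can bound the cardinality of~$G$.

\begin{lemma}
  \label{lemma:section}
  For every~$N\geq1$ there are an integer~$c\neq0$ and a natural transformation
  \begin{equation}
    \HH G[1]\to\tau_{\leq N}\Sigma^\infty\mathrm{B}G
  \end{equation}
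  which is multiplication by~$c$ on~$\pi_1=G$.

  \begin{proof}
    Let~$\Phi$ be the fibre of~$\tau_{\leq N}\Sigma^\infty\mathrm{B}G\to\HH G[1]$, and let~$\kappa\colon\HH G[1]\to\Phi[1]$ be the connecting morphism. We have to find~$c\neq0$ with~$c\kappa=0$.

    Multiplication by~2 on~$G$ induces an endomorphism~$\theta$ of every functor, which commutes with all natural transformations. On~$\HH G[1]$ we have~$\theta=2$. It suffices to find an integer polynomial~$q$ with~$q(2)\neq0$ and~$q(\theta)=0$ on~$\Phi$, as then
    \begin{equation}
      q(2)\kappa=\kappa\circ q(\theta)=q(\theta)\circ\kappa=0.
    \end{equation}
    The functor~$\Phi$ has a finite Postnikov tower, so an endomorphism which vanishes on its homotopy groups is nilpotent. It therefore suffices to find such a polynomial, independent of~$G$, for each~$\pi_i\Sigma^\infty\mathrm{B}G$ with~$2\leq i\leq N$.

    By the Atiyah--Hirzebruch spectral sequence this group is filtered by subquotients of~$\widetilde{\HH}_j(\mathrm{B}G,\pi_{i-j}^{\mathrm{s}})$, for~$j\leq i$. For~$j<i$ these are killed by the order of the finite stable stem~$\pi_{i-j}^{\mathrm{s}}$.

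    For~$j=i$, choose a simplicial resolution~$L_\bullet\to G$ by free abelian groups. There is a spectral sequence
    \begin{equation}
      \mathrm{E}^2_{a,b}=\pi_a\bigl({\textstyle\bigwedge^b}L_\bullet\bigr)\Rightarrow\HH_{a+b}(\mathrm{B}G,\mathbb{Z}).
    \end{equation}
    Multiplication by~2 on~$L_\bullet$ acts on the row~$b$ by~$2^b$, and the rows~$b=0,1$ are concentrated in~$a=0$. So~$\HH_i(\mathrm{B}G,\mathbb{Z})$ is killed by~$\prod_{b=2}^i(\theta-2^b)$, and this polynomial does not vanish at~2.
  \end{proof}
\end{lemma}

Let~$Y$ be a variety, and fix a finite affine open cover~$V_1,\dotsc,V_t$. We call an open subset~$Y'\subseteq Y$ \emph{adapted} if all~$V_i\cap Y'$ are affine. For a functor~$\Phi$ from commutative $\mathbb{F}_p$-algebras to spectra we put
\begin{equation}
  \Cech(Y',\Phi)=\lim_{\emptyset\neq I\subseteq\{1,\dotsc,t\}}\Phi\Bigl(\Oscr\bigl(Y'\cap\textstyle\bigcap_{i\in I}V_i\bigr)\Bigr).
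\end{equation}
Then~$\Cech(Y',\CK)=\CK(Y')$ by descent, and~$\Cech(Y',\HH\BW)$ is the spectrum associated to the complex~$\RR\Gamma(Y',\BW\Oscr)$. In particular lemma~\ref{lemma:curves}(2) gives a map
\begin{equation}
  \det\colon\CK(Y')\to\RR\Gamma(Y',\BW\Oscr)[1].
\end{equation}
It factors through~$\tau_{\leq1}\CK(Y')$, because the target has no homotopy above degree~1.

\begin{lemma}
  \label{lemma:lifting}
  There are an integer~$c\neq0$ and maps
  \begin{equation}
    \alpha\colon\RR\Gamma(Y',\BW\Oscr)[1]\to\tau_{\leq1}\CK(Y'),
  \end{equation}
  natural in the adapted open subset~$Y'$, with the following properties:
  \begin{enumerate}
    \item $\det\circ\,\alpha$ is multiplication by~$c$;
    \item for a morphism~$g\colon Y'\to\Spec R$ and~$w\in\BW(R)$ we have~$\alpha(g^*w)=c\,g^*[w]$ in~$\pi_1\CK(Y')$.
  \end{enumerate}

  \begin{proof}
    Take~$N=t$ in lemma~\ref{lemma:section}. Together with lemma~\ref{lemma:curves}(2) it gives a natural transformation
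    \begin{equation}
      \beta\colon\HH\BW[1]\to\tau_{\leq N}\CK,
    \end{equation}
    which sends~$w$ to~$c[w]$ on~$\pi_1$. Hence~$\det\circ\,\beta=c$, as this is a morphism between shifts of objects in the heart.

    The limit~$\Cech$ lowers connectivity by at most~$t-1$. So~$\Cech(Y',\tau_{>N}\CK)$ is 2-connective, and the natural map
    \begin{equation}
      \tau_{\leq1}\CK(Y')\to\tau_{\leq1}\Cech(Y',\tau_{\leq N}\CK)
    \end{equation}
    is an equivalence. We define~$\alpha$ as~$\Cech(Y',\beta)$, followed by truncation and the inverse of this equivalence. The first property follows from~$\det\circ\,\beta=c$. The second follows from the naturality of~$\beta$ for the maps from~$R$ to the rings in the \v Cech diagram.
  \end{proof}
\end{lemma}

\subsection{The centre is Witt-rational}
Let~$X$ and~$\Ascr$ be as in theorem~\ref{theorem:witt}. We write~$F$ for the function field of~$X$, and~$n>0$ for the dimension over~$F$ of the generic stalk of~$\Ascr$.

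Let~$g\colon Y\to X$ be proper. For a nonempty affine open~$U\subseteq X$ we put~$R_U=\Oscr(U)$, $\Lambda_U=\Ascr(U)$ and~$Y_U=g^{-1}(U)$. The underived pullback~$g^*\Ascr$ is a coherent sheaf on~$Y$, and its restriction to~$Y_U$ has commuting left and right actions of~$\Lambda_U$. Consider the functor
\begin{equation}
  \label{equation:pushforward}
  \Psi_U\colon\Perf(Y_U)\to\Perf(\Lambda_U),\qquad E\mapsto\RR\Gamma(Y_U,E\otimes^{\mathbf{L}}g^*\Ascr).
\end{equation}
It does take values in perfect complexes: the cohomology is bounded and finitely generated because~$g$ is proper, and~$\Lambda_U$ has finite global dimension. By flat base change these functors are natural in~$U$.

\begin{proof}[Proof of theorem~\ref{theorem:witt}(1)]
  A retraction for a closed subscheme of~$Y$ gives one for~$Y$. Replacing~$Y$ by the closure of a closed point of the generic fibre, we can assume that~$Y$ is a variety whose function field~$L$ is finite over~$F$.

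  Fix a finite affine cover of~$Y$. As~$X$ is separated, every~$Y_U$ is adapted. We obtain maps, natural in~$U$,
  \begin{equation}
    \rho_U\colon\RR\Gamma(Y_U,\BW\Oscr)[1]
    \overset{\alpha}{\longrightarrow}\tau_{\leq1}\CK(Y_U)
    \overset{\Psi_U}{\longrightarrow}\tau_{\leq1}\CK(\Lambda_U)
    \overset{\nu}{\longrightarrow}\HH\BW(R_U)[1].
  \end{equation}

  We compute~$\rho_U\circ g^*$ on~$w\in\BW(R_U)$. By the projection formula~$\Psi_U\circ g^*$ is the functor~$-\otimes_{R_U}M$, for~$M=\Psi_U(\Oscr_{Y_U})$. The generic fibre of~$g$ is~$\Spec L$, so~$M\otimes_{R_U}F$ is a vector space of dimension~$n[L:F]$, placed in degree zero. Lemmas~\ref{lemma:lifting}(2) and~\ref{lemma:curves}(3) now give
  \begin{equation}
    \label{equation:composition}
    \rho_U(g^*w)=w^{cn[L:F]}.
  \end{equation}

  Rational spectra are the same as complexes of $\QQ$-vector spaces. After rationalisation the~$\rho_U$ therefore give a morphism in the derived category of presheaves of $\QQ$-vector spaces on the affine opens of~$X$. Sheafifying, and shifting by~$-1$, we get
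  \begin{equation}
    \rho\colon\RR g_*\BW\Oscr_{Y,\QQ}\to\BW\Oscr_{X,\QQ}.
  \end{equation}
  Here we use that~$\RR g_*$ commutes with~$-\otimes\QQ$, as~$Y$ is noetherian. The composition~$\rho\circ g^*$ is an endomorphism of a sheaf, and by~\eqref{equation:composition} it is multiplication by the nonzero integer~$cn[L:F]$. Dividing~$\rho$ by this integer gives the retraction.
\end{proof}

Blickle and Esnault~\cite{BE} call the singularities of~$X$ \emph{Witt-rational} if~\eqref{equation:pullback} splits for all alterations with~$Y$ smooth. Their main theorem says that a projective geometrically irreducible variety~$X$ over~$\mathbb{F}_q$ with Witt-rational singularities has~$|X(\mathbb{F}_q)|\equiv1\bmod q$, provided that~$\mathrm{CH}_0(X_\Omega)\otimes\QQ=\QQ$ for the algebraic closure~$\Omega$ of~$\mathbb{F}_q(X)$. Hence we obtain the following.

\begin{corollary}
  \label{corollary:points}
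  Let~$X$ be a normal projective geometrically irreducible variety over~$\mathbb{F}_q$ such that~$\mathrm{CH}_0(X_\Omega)\otimes\QQ=\QQ$. If~$X$ carries an algebra~$\Ascr$ as in theorem~\ref{theorem:witt}, then~$|X(\mathbb{F}_q)|\equiv1\bmod q$.
\end{corollary}

\subsection{The higher direct images vanish}
For the second part of theorem~\ref{theorem:witt} we follow the strategy of Chatzistamatiou and R\"ulling~\cite{CR}. One writes the diagonal as a correspondence which visibly acts by zero, plus correspondences which do not dominate~$Y$. We need a K-theoretic version of their vanishing statement for the latter.

\begin{lemma}
  \label{lemma:support}
  Let~$h\colon D\to Y$ be a projective morphism of regular varieties, with~$\dim D<\dim Y$. Then the composition
  \begin{equation}
    \CK(D)\overset{\RR h_*}{\longrightarrow}\CK(Y)\overset{\det}{\longrightarrow}\RR\Gamma(Y,\BW\Oscr)[1]
  \end{equation}
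  is null.

  \begin{proof}
    It is obtained by taking global sections of a morphism~$\mathcal{F}\to\HH\BW\Oscr_Y[1]$ of Zariski sheaves of spectra on~$Y$, where~$\mathcal{F}(V)=\CK(h^{-1}V)$. We show that this morphism is null.

    For~$j\geq0$ let~$Y_j$ be the closed set of points whose fibre is nonempty and has dimension at least~$j$. Then~$\dim Y_j\leq\dim D-j$, so~$Y_j$ has codimension at least~$j+1$.

    Let~$y\notin Y_j$. As~$h$ is projective, the preimage of every sufficiently small affine neighbourhood of~$y$ is covered by~$j$ affine opens. By descent and lemma~\ref{lemma:curves}(1), the stalk~$\mathcal{F}_y$ is $(2-j)$-connective. So the homotopy sheaf~$\pi_{1-j}\mathcal{F}$ is supported on~$Y_j$.

    A morphism from~$\HH(\pi_{1-j}\mathcal{F})[1-j]$ to~$\HH\BW\Oscr_Y[1]$ therefore factors through the local cohomology of the target with supports in~$Y_j$. The homotopy sheaves of the latter lie in degrees at most~$1-\operatorname{codim}Y_j\leq-j$. So every such morphism is null.

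    There are no nonzero morphisms from~$\tau_{\geq2}\mathcal{F}$ to~$\HH\BW\Oscr_Y[1]$ either. Since~$\tau_{\leq1}\mathcal{F}$ has only finitely many nonzero homotopy sheaves, the lemma follows.
  \end{proof}
\end{lemma}

\begin{proof}[Proof of theorem~\ref{theorem:witt}(2)]
  As~$X$ is normal we have~$g_*\Oscr_Y=\Oscr_X$, and hence~$g_*\BW\Oscr_Y=\BW\Oscr_X$. It remains to show that~$\HH^i(Y,\BW\Oscr)\otimes\QQ=0$ for~$i>0$, when~$X$ is affine. Put~$\Lambda=\Ascr(X)$.

  Let~$\xi\in\HH^i(Y,\BW\Oscr)$, and put~$\eta=\alpha(\xi)\in\pi_{1-i}\CK(Y)$. A bounded complex~$\mathcal{G}$ on~$Y\times_kY$, with coherent cohomology supported on~$Y\times_XY$, defines the functor
  \begin{equation}
    \Phi_{\mathcal{G}}(E)=\RR\pr_{2,*}(\pr_1^*E\otimes^{\mathbf{L}}\mathcal{G}).
  \end{equation}
  It preserves~$\Perf(Y)$, because~$g$ is proper and~$Y$ is regular. By additivity and d\'evissage, $\mathcal{G}\mapsto\det\Phi_{\mathcal{G}}(\eta)$ defines a homomorphism
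  \begin{equation}
    \sigma\colon\GG_0(Y\times_XY)\to\HH^i(Y,\BW\Oscr)\otimes\QQ.
  \end{equation}
  By lemma~\ref{lemma:lifting}(1) we have~$\sigma(\Oscr_\Delta)=c\xi$.

  \emph{Subvarieties other than the diagonal.}
  Let~$Z\subseteq Y\times_XY$ be an integral closed subscheme different from~$\Delta$. We show by induction on~$\dim Z$ that~$\sigma(\Oscr_Z)=0$.

  As~$g$ is birational, $\pr_2(Z)$ is a proper closed subvariety of~$Y$. Choose a projective alteration~$D\to\pr_2(Z)$ with~$D$ regular~\cite[theorem~4.1]{deJong}. Let~$Z'$ be an irreducible component of~$Z\times_{\pr_2(Z)}D$, with its reduced structure, which dominates~$Z$. Then~$\pi\colon Z'\to Z$ is an alteration.

  The functor with kernel~$\RR\pi_*\Oscr_{Z'}$ factors through the pushforward from~$\Perf(D)$ to~$\Perf(Y)$. So~$\sigma(\RR\pi_*\Oscr_{Z'})=0$ by lemma~\ref{lemma:support}. The class of this kernel is~$\deg(\pi)[\Oscr_Z]$, plus a combination of classes of proper subvarieties of~$Z$. None of these is~$\Delta$, so the claim follows by induction.

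  \emph{The kernel defined by~$\Ascr$.}
  Let~$\Psi$ be the functor~\eqref{equation:pushforward} for~$U=X$, and consider the composition
  \begin{equation}
    \Perf(Y)\overset{\Psi}{\longrightarrow}\Perf(\Lambda)\xrightarrow{\ -\otimes^{\mathbf{L}}_\Lambda g^*\Ascr\ }\Perf(Y).
  \end{equation}
  It has the kernel
  \begin{equation}
    \mathcal{G}=(g^*\Ascr\boxtimes_kg^*\Ascr)\otimes^{\mathbf{L}}_{\Lambda^{\mathrm{e}}}\Lambda,\qquad\Lambda^{\mathrm{e}}=\Lambda\otimes_k\Lambda^{\mathrm{op}},
  \end{equation}
  where we use the right action on the first factor and the left action on the second.

  The cohomology of~$\mathcal{G}$ is coherent because~$\Lambda^{\mathrm{e}}$ is noetherian. It is bounded because it is locally given by Tor groups over~$\Lambda$. It is supported on~$Y\times_XY$ because~$\Oscr(X)$ is central in~$\Lambda$.

  Over the open subset where~$g$ is an isomorphism we have~$\mathcal{G}=\Delta_*\Ascr$. So~$[\mathcal{G}]$ is~$n[\Oscr_\Delta]$ plus a combination of classes of other subvarieties, and by the previous step~$\sigma(\mathcal{G})=nc\xi$.

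  On the other hand~$\Psi(\eta)$ lies in~$\pi_{1-i}\CK(\Lambda)$, which vanishes by lemma~\ref{lemma:curves}(1) since~$i>0$. Hence~$\sigma(\mathcal{G})=0$, and~$\xi$ is torsion.
\end{proof}

\begin{remark}
  Theorem~\ref{theorem:witt} applies in particular to the noncommutative resolutions~$\operatorname{End}_R(M)$ of~\cite{DITV}, when~$R$ is a finitely generated normal $k$-domain. The examples in section~\ref{section:construction} show that neither of its parts holds with~$\Oscr$ in place of~$W\Oscr_\QQ$, even for homologically homogeneous algebras with a Gorenstein centre. Indeed, a splitting for~$\Oscr$ would make~\eqref{equation:pseudo-rational} injective, and vanishing for~$\Oscr$ on a resolution would make the singularities rational.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Almkvist}
G.~Almkvist.
\newblock K-theory of endomorphisms.
\newblock {\em J. Algebra}, 55:308--340, 1978.

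\bibitem{Artin}
M.~Artin.
\newblock Maximal orders of global and Krull dimension two.
\newblock {\em Invent. Math.}, 84:195--222, 1986.

\bibitem{Bhatt}
B.~Bhatt.
\newblock Derived splinters in positive characteristic.
\newblock {\em Compos. Math.}, 148:1757--1786, 2012.

\bibitem{BE}
M.~Blickle and H.~Esnault.
\newblock Rational singularities and rational points.
\newblock {\em Pure Appl. Math. Q.}, 4:729--741, 2008.

\bibitem{Bloch}
S.~Bloch.
\newblock Algebraic K-theory and crystalline cohomology.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 47:187--268, 1977.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud.
\newblock {\em N\'eron models}.
\newblock Springer, 1990.

\bibitem{BH}
K.~A. Brown and C.~R. Hajarnavis.
\newblock Homologically homogeneous rings.
\newblock {\em Trans. Amer. Math. Soc.}, 281:197--208, 1984.

\bibitem{CR}
A.~Chatzistamatiou and K.~R\"ulling.
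\newblock Hodge--Witt cohomology and Witt-rational singularities.
\newblock {\em Doc. Math.}, 17:663--781, 2012.

\bibitem{DITV}
H.~Dao, O.~Iyama, R.~Takahashi, and C.~Vial.
\newblock Non-commutative resolutions and Grothendieck groups.
\newblock {\em J. Noncommut. Geom.}, 9:21--34, 2015.

\bibitem{deJong}
A.~J. de~Jong.
\newblock Smoothness, semi-stability and alterations.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 83:51--93, 1996.

\bibitem{IY}
C.~Ingalls and T.~Yasuda.
\newblock Log centres of noncommutative crepant resolutions are Kawamata log terminal: remarks on a paper of Stafford and Van den Bergh.
\newblock Preprint.

\bibitem{Kovacs}
S.~J. Kov\'acs.
\newblock A characterization of rational singularities.
\newblock {\em Duke Math. J.}, 102:187--191, 2000.

\bibitem{Lang}
S.~Lang.
\newblock On quasi algebraic closure.
\newblock {\em Ann. of Math. (2)}, 55:373--390, 1952.

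\bibitem{Lipman}
J.~Lipman.
\newblock Rational singularities, with applications to algebraic surfaces and unique factorization.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 36:195--279, 1969.

\bibitem{Lipman78}
J.~Lipman.
\newblock Desingularization of two-dimensional schemes.
\newblock {\em Ann. of Math. (2)}, 107:151--207, 1978.

\bibitem{LT}
J.~Lipman and B.~Teissier.
\newblock Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals.
\newblock {\em Michigan Math. J.}, 28:97--116, 1981.

\bibitem{MR}
J.~C. McConnell and J.~C. Robson.
\newblock {\em Noncommutative Noetherian rings}.
\newblock Amer. Math. Soc., revised edition, 2001.

\bibitem{Revoy}
P.~Revoy.
\newblock Alg\`ebres de Weyl en caract\'eristique~$p$.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 276:225--228, 1973.

\bibitem{SVdB}
J.~T. Stafford and M.~Van~den Bergh.
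\newblock Noncommutative resolutions and rational singularities.
\newblock {\em Michigan Math. J.}, 57:659--674, 2008.

\bibitem{TT}
R.~W. Thomason and T.~Trobaugh.
\newblock Higher algebraic K-theory of schemes and of derived categories.
\newblock In {\em The Grothendieck Festschrift, Vol.~III}, pages 247--435. Birkh\"auser, 1990.

\bibitem{VdB}
M.~Van~den Bergh.
\newblock Non-commutative crepant resolutions.
\newblock In {\em The legacy of Niels Henrik Abel}, pages 749--770. Springer, 2004.

\bibitem{Watanabe}
K.-i. Watanabe.
\newblock Rational singularities with $k^*$-action.
\newblock In {\em Commutative algebra (Trento, 1981)}, pages 339--351. Dekker, 1983.

\bibitem{Weibel}
C.~A. Weibel.
\newblock {\em The K-book}.
\newblock Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
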